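# Diagonals of normal operators with three-point and finite spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jasper characterized the diagonals of self-adjoint operators with three-point spectrum. For three non-collinear eigenvalues, Arveson found an index obstruction and showed that further obstructions exist. We prove that the further obstructions disappear once the total distance of the diagonal from the boundary of the triangle exceeds a fixed finite threshold. Above the threshold this gives an exact characterization, for all multiplicities. We also prove a carpenter theorem for any number of orthogonal projections, and a trace-and-majorization theorem for commuting tuples with finite spectrum. The threshold cannot be removed.

## 1. Known and new results

Hilbert spaces are complex and separable, and index sets are finite or countable. A *diagonal* of an operator or tuple $T$ is a family $(\langle Te_i,e_i\rangle)_i$, where $(e_i)$ is an orthonormal basis.

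### Previous work

Let $t_i\in[0,1]$. If $\sum t_i(1-t_i)<\infty$, choose integers $\epsilon_i$ with $\sum|t_i-\epsilon_i|<\infty$ and put
$$\kappa(t)=\sum_i(t_i-\epsilon_i)\in\mathbb R/\mathbb Z .$$
Kadison [K] proved that $t$ is a diagonal of a projection if and only if $\sum t_i(1-t_i)=\infty$ or $\kappa(t)=0$. We call this *Kadison's condition*.

Jasper [J] treated self-adjoint operators with spectrum $\{0,a,1\}$. His central case, with multiplicities $\infty,N,\infty$, can be written as follows. Suppose $\sum t_i=\sum(1-t_i)=\infty$, and put $C=\sum_{t_i<a}t_i$ and $D=\sum_{t_i\ge a}(1-t_i)$. Then $t$ is a diagonal if and only if $C+D=\infty$, or
$$C-D-Na\in\mathbb Z\quad\text{and}\quad \frac Ca+\frac D{1-a}\ge N. \tag{1}$$
Bownik and Jasper extended this to all finite real spectra [BJ2]. They later gave a nearly complete solution for general self-adjoint operators, and a complete one for compact self-adjoint operators [BJ3]; see also [Z].

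Much less is known for normal operators and commuting tuples; see the survey [LW]. Let the spectrum be a finite set $X$, with all multiplicities infinite, and let $K=\operatorname{conv}X$.

* Arveson [A] took $X$ to be the vertex set of a polygon and assumed $\sum|z_i-x_i|<\infty$ for some $x_i\in X$. He showed that if $z$ is a diagonal, then $\sum(z_i-x_i)$ lies in the group $\Lambda_X$ generated by $X-X$. He also showed that the converse fails for triangles. Loreaux [L] generalized this necessary condition.
* Massey–Ravichandran [MR] and Kennedy–Skoufranis [KS] described approximate diagonals.
* Müller and Tomilov [MT] proved a general theorem which implies that a sequence in the interior of $K$ is a diagonal when its Blaschke sum
$$\beta(z)=\sum_i\operatorname{dist}(z_i,\partial K)$$
is infinite.

To my knowledge, no general sufficient condition was known for $\beta(z)<\infty$, even for triangles. We give one, and in the main cases it is also necessary above a finite threshold.

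### New results

Let $\Delta_n$ be the simplex of probability vectors in $\mathbb R^n$, with vertices $v_j$ and centre $o$. For $p\in\mathbb R^n$ write $p(S)=\sum_{j\in S}p(j)$. For a family $d=(d_i)$ in $\Delta_n$ put
$$\mu(d)=\sum_i\min_j d_i(j).$$
Up to a constant factor, this is the Blaschke sum of $d$.

**Theorem 1 (three-point spectrum).** Let $T$ be a normal operator whose spectrum consists of three non-collinear points $\lambda_j$, with multiplicities $m_j\in\mathbb N\cup\{\infty\}$. Let $z_i=\sum_jd_i(j)\lambda_j$, where $d_i\in\Delta_3$ and $\mu(d)\ge6$. Then $z$ is a diagonal of $T$ if and only if, for each $j$, the family $(d_i(j))_i$ has sum $m_j$ and satisfies Kadison's condition.

**Theorem 2 (carpenter theorem for $n$ projections).** Let $n\ge2$, and let $d$ be a family in $\Delta_n$ with $\mu(d)\ge C_n:=600n^22^n$. Then $d$ is a diagonal of a tuple of projections with $P_1+\dots+P_n=1$ if and only if $(d_i(S))_i$ satisfies Kadison's condition for every $S\subset\{1,\dots,n\}$.

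No constant smaller than $n-2$ works (Section 7). In particular, the best constant in Theorem 1 lies between $1$ and $6$.

For the third theorem, let $T$ be a commuting $\ell$-tuple of self-adjoint operators with finite joint spectrum. Normal operators are the case $\ell=2$. Let $X\subset\mathbb R^\ell$ be the set of eigenvalues of infinite multiplicity, with $n=|X|\ge2$. Let $\lambda_1,\dots,\lambda_b$ be the other eigenvalues, repeated according to multiplicity. As in (1), assume that these lie in $K=\operatorname{conv}X$. Passing to the affine hull, we may assume that $K$ has interior.

A *lift* of $w\in K$ is a probability vector $p$ on $X$ with $\sum p(x)x=w$. For $g\in\mathbb R^X$ put
$$\hat g(w)=\max\{\langle g,p\rangle: p\text{ is a lift of }w\},\qquad h_x=\widehat{1_{\{x\}}}.$$
Let $\delta(g)$ be the Euclidean distance from $g$ to the affine functions on $X$.

Given a sequence $z$ in $K$, define a graph $G$ on $X$ by joining $x\ne y$ when $\sum_i h_x(z_i)h_y(z_i)=\infty$. Let $\mathcal G\subset\mathbb R^X$ consist of the functions that are constant on each component of $G$. Choose $x_i\in X$ maximizing $h_x(z_i)$, and set
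$$\Psi(g)=\sum_i\big(\hat g(z_i)-g(x_i)\big)-\sum_{k=1}^b\hat g(\lambda_k),\qquad g\in\mathcal G.$$
We show in Section 6 that the series converges absolutely. Consider the following rank, trace and majorization conditions.

* **(R)** $\sum_i h_x(z_i)=\infty$ for every $x\in X$.
* **(T)** There is $N\in\mathbb Z^X$ with $\Psi(g)=\langle g,N\rangle$ for all affine $g\in\mathcal G$.
* **(M$_c$)** There is $N\in\mathbb Z^X$ with $\Psi(g)\ge\langle g,N\rangle+c\,\delta(g)$ for all $g\in\mathcal G$.

**Theorem 3 (finite spectrum).** There are constants $c,c'$, each equal to $1+b$ times a number depending only on $X$, with the following properties.

* (a) Every diagonal $z$ of $T$ satisfies (R), (T) and (M$_0$).
* (b) If $\beta(z)\ge c$ and $z$ satisfies (R) and (M$_c$), then $z$ is a diagonal of $T$. These hypotheses hold whenever $\beta(z)=\infty$.
* (c) If $\Lambda_X$ is discrete and $\beta(z)\ge c'$, then $z$ is a diagonal of $T$ if and only if it satisfies (R) and (T).

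The group $\Lambda_X$ is discrete if, for example, $X$ is affinely independent or has rational coordinates.

In Jasper's setting, (T) is the congruence in (1) when $C+D<\infty$, and is automatic otherwise. The inequality in (1) is a lower bound, linear in $b=N$, for a Blaschke sum. So (c) has the same form as his theorem, and the linear dependence on $b$ is of the right order.

In Arveson's setting, $G$ has no edges and (T) is his index condition. So (c) is a converse to his theorem. We show in Section 7 that such a converse holds above some finite threshold **exactly when $\Lambda_X$ is discrete**.

We do not characterize diagonals below the thresholds. For real spectra that range is covered by [J, BJ2]. For $n$ projections it contains the problem of recognizing $n\times n$ unistochastic matrices.

## 2. Preliminaries

A *POVM* is a tuple $A=(A_1,\dots,A_n)$ of positive operators with sum $1$. It is a *PVM* if the $A_j$ are projections. We write $A_S=\sum_{j\in S}A_j$.

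The *value* of a unit vector $e$ is $\langle Ae,e\rangle\in\Delta_n$. The compression of $A$ to a subspace $V$ is $A|_V$, and $\operatorname{tr}A|_V$ is its vector of traces. For $y\in\Delta_n$, let $y^{(M)}$ be the scalar POVM $(y(j)1)_j$ on a space of dimension $M\le\infty$.

Let $Q$ be a projection on $H$, let $L\subset H$ be finite-dimensional, and let $F$ be a positive contraction on a finite-dimensional space. If $t$ is a diagonal of $Q|_{H\ominus L}\oplus F$ and $\sum t_i(1-t_i)<\infty$, then
$$\kappa(t)\equiv\operatorname{tr}F-\operatorname{tr}Q|_L\pmod{\mathbb Z}. \tag{2}$$
To see this, dilate $F$ to a projection with diagonal blocks $F$ and $1-F$, complete the basis by finitely many vectors, and apply Kadison's theorem.

For a family $d$ in $\Delta_n$, let $G(d)$ be the graph joining $j\ne k$ when $\sum_i d_i(j)d_i(k)=\infty$. For each component $\Gamma$ we have $\sum_i d_i(\Gamma)(1-d_i(\Gamma))<\infty$, so $\kappa(d(\Gamma))$ is defined.

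Finally, let $\mathcal F$ be a forest on $\{1,\dots,n\}$, and suppose $\tau\in\mathbb R^n$ has integer sum on each component. Removing leaves one at a time, we find $\theta_{jk}\in[0,1)$ such that
$$\tau+\sum_{jk\in\mathcal F}\theta_{jk}(v_j-v_k)\in\mathbb Z^n. \tag{3}$$

## 3. Three lemmas

The first lemma says that every family is a diagonal up to a defect bounded in terms of $n$ alone.

**Lemma 4.** For every family $d$ in $\Delta_n$ there are a PVM $P$ on a space $H$ and a subspace $L$ such that $d$ is a diagonal of $P|_{H\ominus L}$, and
$$\dim L\le2^n-n-1,\qquad \operatorname{tr}P_j|_L\le2^{n-1}-1\quad\text{for all }j.$$

*Proof.* Let $\mathcal H=\bigoplus_{j=1}^n\mathcal H_j$ with infinite-dimensional summands. Let $P_j$ be the coordinate projections, and put $\mathcal H_S=\bigoplus_{j\in S}\mathcal H_j$. Enumerate the family as $d_1,d_2,\dots$.

We construct increasing finite-dimensional reducing subspaces $H_t$. Each $H_t$ will have an orthonormal basis consisting of

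* vectors $e_1,\dots,e_t$ with values $d_1,\dots,d_t$, and
* one vector $u_S\in\mathcal H_S$, depending on $t$, for each $S$ with $|S|\ge2$.

For $t=0$, choose orthonormal vectors $u_S$, each lying in a single $\mathcal H_j$ with $j\in S$.

Given $H_t$, choose unit vectors $u_{\{j\}}\in\mathcal H_j$ orthogonal to $H_t$. For $p\in\Delta_n$ and $S\neq\emptyset$ put
$$c_S(p)=\Big(\min_{j\in S}p(j)-\max_{j\notin S}p(j)\Big)_+,$$
where an empty maximum is $0$. The sets $S$ with $c_S(p)>0$ form a nonempty chain of subsets of the support of $p$. Let $w(p)$ be the normalization of $\sum_Sc_S(p)u_S$, and let $\Phi(p)$ be its value. Then $\Phi:\Delta_n\to\Delta_n$ is continuous and maps every face into itself.

Consequently the face with vertex set $S$ is covered by the closed sets $\{p:\Phi(p)(j)\ge d_{t+1}(j)\}$, $j\in S$. By the Knaster–Kuratowski–Mazurkiewicz lemma, all $n$ of these sets have a common point $p$. At this point $\Phi(p)=d_{t+1}$. Put $e_{t+1}=w(p)$.

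Extend the chain of $p$ to a maximal chain $S_1\subset\dots\subset S_n$, and put
$$E_k=\operatorname{span}(u_{S_1},\dots,u_{S_k})\subset\mathcal H_{S_k}.$$
Since $\dim(E_k\cap e_{t+1}^\perp)\ge k-1$, we can successively choose orthonormal vectors $u'_k\in E_k\cap e_{t+1}^\perp$ for $k=2,\dots,n$. Together with $e_{t+1}$ they form a basis of $E_n$. Replace $u_{S_k}$ by $u_k'$ for $k\ge2$, and set $H_{t+1}=H_t\oplus\mathbb Cu_{S_1}$. This completes the inductive step.

Let $H=\overline{\bigcup H_t}$ and $L=H\ominus\overline{\operatorname{span}}(e_i)$. Let $\Pi_t$ be the projection onto $H_t\ominus\operatorname{span}(e_1,\dots,e_t)$. Counting the sets $S$ gives $\operatorname{tr}\Pi_t=2^n-n-1$ and $\operatorname{tr}P_j\Pi_tP_j\le2^{n-1}-1$. The projection onto $L$ is the last $\Pi_t$ if the family is finite, and the strong limit of the $\Pi_t$ otherwise. Fatou's lemma gives both bounds. ∎

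From now on put $\rho=2^{n+1}$ and $r=2n\rho$.

**Lemma 5.** Let $y\in\Delta_n$ and $M\in\mathbb N\cup\{\infty\}$. Let $d$ be a family in $\Delta_n$ with $d_i\ge t_iy$ coordinatewise, where $t_i\ge0$ and $\sum t_i\ge M+\rho$. Then there are a PVM $P$ on a space $H$ and a subspace $L$ with $\dim L\le r$ such that $d$ is a diagonal of
$$P|_{H\ominus L}\oplus y^{(M)}.$$

*Proof.* Decreasing the $t_i$, assume $\sum t_i=M+\rho$. Apply Lemma 4 to the points $(d_i-t_iy,\,t_i)\in\Delta_{n+1}$. Write the resulting space as $H'\oplus O$, where $O$ is the range of the last projection. Let $P'$ be the PVM on $H'$ formed by the other projections, and let $L'$ be the defect space, so $\dim L'\le\rho$. Then $d$ is a diagonal of the compression of $P'\oplus y^{(\dim O)}$ to $L'^\perp$.

Taking the trace of the last projection gives $M+\rho\le\dim O\le M+2\rho$. Hence $O=O'\oplus O''$, where $O'\perp L'$, $\dim O'=M$ and $\dim O''\le2\rho$. (If $M=\infty$, take $O'=O\cap L'^\perp$.) The compression above is therefore
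$$\big(P'\oplus y^{(\dim O'')}\big)\big|_{E}\ \oplus\ y^{(M)},\qquad E=(H'\oplus O'')\ominus L'.$$

Embed $O''$ in $O''\otimes\mathbb C^n$ by $u\mapsto u\otimes(\sqrt{y(j)})_j$. The coordinate PVM on $O''\otimes\mathbb C^n$ compresses to $y^{(\dim O'')}$. Take $H=H'\oplus(O''\otimes\mathbb C^n)$ and $L=H\ominus E$. Then $\dim L\le\rho+2\rho(n-1)\le r$. ∎

The next lemma converts defect spaces into the scalar summands required by Lemma 5. The number of summands does not depend on the dimension. The proof uses two standard devices: a telescoping decomposition into projections, and Fourier averaging.

**Lemma 6.** Let $A$ be a POVM with $n\ge2$ outcomes on a space $V$ of dimension $M$. Assume either that $M<\infty$ and $\operatorname{tr}A\in\mathbb Z^n$, or that $M=\infty$ and the $A_j$ are diagonal in a common orthonormal basis. Then there is a PVM $Q$ such that the space of $A\oplus Q$ is an orthogonal sum of $5n$ subspaces, on each of which $A\oplus Q$ compresses to $o^{(M)}$.

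*Proof.* Put $F_j=A_1+\dots+A_j$. We first show that $3-F_j$ is a sum of five projections.

Diagonalize $F_j$, with eigenvalues $f_1,f_2,\dots\in[0,1]$ and rank-one eigenprojections $E_1,E_2,\dots$. Let $s_a$ be the fractional part of $f_1+\dots+f_a$, with $s_0=0$. Then $f_a=\epsilon_a+s_a-s_{a-1}$ with $\epsilon_a\in\{0,1\}$. Also $s_M=0$ if $M<\infty$. Thus
$$F_j=\sum_a\epsilon_aE_a+\sum_{a<M,\ a\text{ odd}}s_a(E_a-E_{a+1})+\sum_{a<M,\ a\text{ even}}s_a(E_a-E_{a+1}).$$
The first sum is a projection. Each of the other two is a difference of two projections, because, with $s'=\sqrt{1-s^2}$,
$$\begin{pmatrix}s&0\\0&-s\end{pmatrix}=\frac12\begin{pmatrix}1+s&s'\\s'&1-s\end{pmatrix}-\frac12\begin{pmatrix}1-s&s'\\s'&1+s\end{pmatrix}.$$
Hence $3-F_j=\sum_{k=1}^5R_{jk}$ for some projections $R_{jk}$.

For each $j<n$ and $k\le5$, form the PVM on $V$ with $R_{jk}$ in position $j$ and $1-R_{jk}$ in position $j+1$. Take also two copies each of $v_1^{(M)}$ and $v_n^{(M)}$. Together with $A$, these are $5n$ POVMs on $V$.

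Their sum equals $5$ in every position. For $1<j<n$ it is $A_j+(3-F_j)+(2+F_{j-1})$. In the end positions it is $A_1+(3-F_1)+2$ and $A_n+(2+F_{n-1})+2$.

Their direct sum, which we write as $A\oplus Q$, acts on $V\otimes\mathbb C^{5n}$. If $\xi$ is a Fourier basis vector of $\mathbb C^{5n}$, the compression to $V\otimes\xi$ is the average of the summands, which is $o^{(M)}$. ∎

## 4. Proof of Theorem 2

Necessity is Kadison's theorem applied to $P_S$. Sufficiency is the case $b=0$ of the following result.

**Proposition 7.** Let $B$ be a POVM on a space $H_B$ of finite dimension $b\ge0$. Let $d$ be a family in $\Delta_n$ such that $\mu(d)\ge C_n+10b$ and $\kappa(d(\Gamma))\equiv\operatorname{tr}B_\Gamma$ for every component $\Gamma$ of $G(d)$. Then $d$ is a diagonal of $B\oplus P$ for some PVM $P$.

*Proof.* We split $d$ into finitely many parts and apply Lemma 5 to each. The scalar summands are then built from the defect spaces, in such a way that no part uses its own defect space.

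**Step 1: splitting.** Put $M=b+15nr-\rho-1$. The hypothesis says that $\mu(d)\ge10(M+\rho+1)$. Fix a spanning forest $\mathcal F$ of $G(d)$. Take disjoint label sets $\mathcal A_1,\mathcal A_2$ of size $5n$, and a label set $\mathcal A_{jk}$ of size $10$ for each $jk\in\mathcal F$.

Partition the index set into sets $I_\alpha$ such that
$$\sum_{i\in I_\alpha}n\min_jd_i(j)\ge M+\rho\quad(\alpha\in\mathcal A_1\cup\mathcal A_2),$$
$$\sum_{i\in I_\alpha}\min(d_i(j),d_i(k))=\infty\quad(\alpha\in\mathcal A_{jk}).$$
To do so, first choose $10n$ finite sets of the first kind greedily. This is possible because $n\min_jd_i(j)\le1$. For each edge of $\mathcal F$, the second series diverges over the remaining indices. We can therefore assign successive finite blocks, each contributing at least $1$, to the labels of the second kind in cyclic order. Add any unused indices to one set of the first kind.

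Put $Y_\alpha=o^{(M)}$ for $\alpha\in\mathcal A_1\cup\mathcal A_2$, and $Y_\alpha=\big(\frac{v_j+v_k}2\big)^{(\infty)}$ for $\alpha\in\mathcal A_{jk}$. Lemma 5 gives PVMs $P^\alpha$ on spaces $H_\alpha$, and subspaces $L_\alpha$ of dimension at most $r$, such that
$$(d_i)_{i\in I_\alpha}\text{ is a diagonal of }P^\alpha|_{H_\alpha\ominus L_\alpha}\oplus Y_\alpha. \tag{4}$$

**Step 2: the total defect.** Let $\tau=\operatorname{tr}B+\sum_\alpha\operatorname{tr}P^\alpha|_{L_\alpha}$, and let $\Gamma$ be a component of $G(d)$. For $\alpha\in\mathcal A_{jk}$, the operator $(Y_\alpha)_\Gamma$ is $0$ or $1$, hence a projection. For each of the other $10n$ labels it has trace $M|\Gamma|/n$. Applying (2) to (4) and summing over $\alpha$ gives
$$\kappa(d(\Gamma))\equiv10M|\Gamma|-\sum_\alpha\operatorname{tr}P^\alpha_\Gamma|_{L_\alpha}.$$
By hypothesis, therefore, $\tau(\Gamma)\in\mathbb Z$. Choose $\theta_{jk}$ as in (3).

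**Step 3: making traces integral.** Start with the POVM $B\oplus\bigoplus_\alpha P^\alpha$. We enlarge it only by adding PVMs as direct summands. All compressions and traces below refer to the enlarged POVM.

A *link* of type $(j,k,\theta)$ is the PVM on $\mathbb C^2$ with the two coordinate projections in positions $j$ and $k$. It has an orthonormal basis $u,u'$ with values $v_k+\theta(v_j-v_k)$ and $v_j-\theta(v_j-v_k)$.

For each $jk\in\mathcal F$, add a link of type $(j,k,\theta_{jk})$, with basis $u_{jk},u'_{jk}$.

The coordinates of $\sum_{\alpha\in\mathcal A_2}\operatorname{tr}P^\alpha|_{L_\alpha}$ have integer sum. By (3), applied to any tree on $\{1,\dots,n\}$, we can add $n-1$ further links, with bases $w_s,w_s'$, so that the trace on
$$V_2=\bigoplus_{\alpha\in\mathcal A_2}L_\alpha\oplus\operatorname{span}(w_s)$$
lies in $\mathbb Z^n$. Put
$$V_1=H_B\oplus\bigoplus_{\alpha\notin\mathcal A_2}L_\alpha\oplus\operatorname{span}(w'_s)\oplus\operatorname{span}(u_{jk}).$$
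By the choice of $\theta_{jk}$, the trace on $V_1\oplus V_2$ lies in $\mathbb Z^n$. Hence so does the trace on $V_1$.

Both spaces have dimension at most $b+(15n-10)r+2(n-1)\le M$. Adjoin new one-dimensional PVMs to each until both have dimension exactly $M$. The traces remain integral.

For each $jk\in\mathcal F$, let $V_{jk}$ be the direct sum of $\mathbb Cu'_{jk}$ and a new summand carrying $v_j^{(\infty)}$. The compression to $V_{jk}$ is diagonal and has only the two outcomes $j,k$. The whole space is now
$$\bigoplus_\alpha(H_\alpha\ominus L_\alpha)\oplus V_1\oplus V_2\oplus\bigoplus_{jk\in\mathcal F}V_{jk}.$$

**Step 4: assembling the basis.** Apply Lemma 6 to the compressions to $V_1$ and $V_2$. Apply it also, with two outcomes, to each $V_{jk}$. Add the resulting PVMs $Q$ as new summands, and label the resulting subspaces $O_\alpha$ as follows:

* those from $V_1$ by $\alpha\in\mathcal A_2$;
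* those from $V_2$ by $\alpha\in\mathcal A_1$;
* those from $V_{jk}$ by $\alpha\in\mathcal A_{jk}$.

The compression to $O_\alpha$ is $Y_\alpha$, and the whole space is
$$\bigoplus_\alpha\big((H_\alpha\ominus L_\alpha)\oplus O_\alpha\big).$$
The labelling ensures that $O_\alpha$ is orthogonal to the entire reducing subspace $H_\alpha$. So the compression to $(H_\alpha\ominus L_\alpha)\oplus O_\alpha$ has no off-diagonal blocks, and it equals the POVM in (4). The bases given by (4) together form the required orthonormal basis. ∎

Theorem 2 also has a consequence for matrices. The diagonals of a normal matrix lie in the convex hull $\Pi$ of the permutations of its eigenvalue list, but need not fill it.

**Corollary 8.** Suppose a normal matrix has $n\ge2$ distinct eigenvalues, each of multiplicity at least $m\ge C_n$. Then its diagonals include the polytope $\Pi$ shrunk about its centre by the factor $1-C_n/m$.

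*Proof.* Let $\mathbf m$ be the vector of multiplicities and $N$ the size of the matrix. A point of $\Pi$ has lifts $p_1,\dots,p_N\in\Delta_n$ with $\sum p_i=\mathbf m$. With $\varepsilon=C_n/m$, the shrunken point has lifts $d_i=(1-\varepsilon)p_i+\varepsilon\mathbf m/N$. These satisfy $\sum d_i=\mathbf m$ and $\mu(d)\ge C_n$. Apply Theorem 2. ∎

## 5. Proof of Theorem 1

Barycentric coordinates in a triangle are unique. So $z$ is a diagonal of $T$ exactly when $d$ is a diagonal of a PVM with ranks $m_j$. The ranks of a PVM with diagonal $d$ are the sums $\sum_id_i(j)$. Necessity follows.

Conversely, every nonempty proper subset of $\{1,2,3\}$ is a singleton or the complement of one. The hypothesis therefore gives $\kappa(d(\Gamma))=0$ for each component $\Gamma$ of $G(d)$. We must show that $d$ is a diagonal of some PVM.

**Spreading.** We use a planar form of the entry-moving technique of [BJ1, J]. To *spread* two entries $x,y$ is to replace them by $x',y'\in\Delta_3$ with $x'+y'=x+y$ and $x,y\in[x',y']$.

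If the new family is a diagonal of a PVM $P$, then so is the old one. Indeed, apply the Toeplitz–Hausdorff theorem to the compression of $P_1+iP_2$ to the span of the two basis vectors. It gives a unit vector of value $x$ in this span, and an orthogonal unit vector in the span then has value $y$.

Fix a triangulation of $\Delta_3$. Two entries in the same open cell of positive dimension can be spread until one reaches the boundary of that cell. This lowers the sum of the dimensions of the cells containing the entries. Hence finitely many spreadings transform any finite family into one with at most one entry in each open cell of positive dimension. They preserve $\sum\psi(d_i)$ whenever $\psi$ is affine on each closed cell. We use this twice.

1. Choose a finite subfamily with $\sum\min_jd_i(j)>17/3$. Triangulate by joining $o$ to the three vertices, and take $\psi(p)=\min_jp(j)\le1/3$. After spreading, at most six entries other than $o$ have $\psi>0$. So at least twelve entries equal $o$.

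2. Let $\mathcal F$ be a spanning forest of $G(d)$. For each $jk\in\mathcal F$, choose infinitely many finite subfamilies with $\sum\min(d_i(j),d_i(k))\ge4$. Choose all subfamilies, including the first, pairwise disjoint. Triangulate by joining $c_{jk}=(v_j+v_k)/2$ to the opposite vertex, and take $\psi(p)=\min(p(j),p(k))\le1/2$. There are seven cells of positive dimension. So after spreading, each of these subfamilies contains $c_{jk}$.

Call the resulting family $d'$. The spreadings can be undone separately in mutually orthogonal finite-dimensional subspaces, so it suffices to realize $d'$.

Spreading preserves the sum of each finite subfamily and, by concavity, does not increase $\sum d_i(\Gamma)(1-d_i(\Gamma))$. Hence $\kappa(d'(\Gamma))=0$ for each component $\Gamma$ of $G(d)$.

**Realization.** Delete from $d'$ twelve copies of $o$, and one copy of $c_{jk}$ from each subfamily in item 2. The remaining family $d''$ still has $\kappa(d''(\Gamma))=0$, since $12\,o(\Gamma)\in\mathbb Z$ and $c_{jk}(\Gamma)\in\{0,1\}$.

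Apply Lemma 4 to $d''$ and put $\tau=\operatorname{tr}P|_L$. Then $\tau(j)\le3$, and $\tau(\Gamma)\in\mathbb Z$ by (2). Choose $\theta_{jk}$ as in (3).

For each $jk\in\mathcal F$, Kadison's theorem gives a PVM with outcomes $j,k$ and diagonal
$$\theta_{jk}v_j+(1-\theta_{jk})v_k,\ c_{jk},\ c_{jk},\ \dots,$$
where we omit the first entry if $\theta_{jk}=0$. Add these PVMs as direct summands. They supply the deleted copies of $c_{jk}$.

Let $V$ be the span of $L$ and the basis vectors corresponding to the extra first entries. There are at most two such vectors, and all coordinates of their values are less than $1$. So the trace on $V$ is an integer vector with coordinates less than $5$.

Adjoin one-dimensional PVMs to $V$ until this trace is $(4,4,4)$. Then $\dim V=12$. Every complex matrix is unitarily equivalent to one with constant diagonal [F]. Applied to $(P_1+iP_2)|_V$, this gives a basis of $V$ consisting of twelve vectors of value $o$. Thus $d'$ is realized. ∎

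## 6. Proof of Theorem 3

Write $h(z_i)=(h_x(z_i))_{x\in X}$. Let $W\subset\mathbb R^X$ be the orthogonal complement of the affine functions. Two lifts of the same point differ by an element of $W$, and
$$\delta(g)=\max\{\langle g,w\rangle:w\in W,\ \|w\|\le1\}.$$

Let $\eta_i$ be the sum of $h_x(z_i)$ over all $x$ outside the component of $x_i$. Since $h_{x_i}(z_i)\ge1/n$, we have $\eta_i\le n\,h_{x_i}(z_i)\eta_i$. The definition of $G$ then gives $\sum\eta_i<\infty$. Every lift $p_i$ of $z_i$ satisfies
$$|\langle g,p_i\rangle-g(x_i)|\le2\|g\|_\infty\eta_i\qquad(g\in\mathcal G).$$

Let $\mathcal P$ be the compact convex set of all sequences of lifts of $z$, with the product topology. By the last estimate,
$$\phi_p(g)=\sum_i\big(\langle g,p_i\rangle-g(x_i)\big)$$
converges absolutely, and $p\mapsto\phi_p$ is a continuous affine map from $\mathcal P$ to $\mathcal G^*$. Put $\sigma(g)=\max_{p\in\mathcal P}\phi_p(g)$. Then $\Psi(g)=\sigma(g)-\sum_k\hat g(\lambda_k)$.

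Let $p_i^0$ be the average of $n$ lifts of $z_i$, one maximizing each coordinate. Then $p_i^0\ge h(z_i)/n$. Extending the segment from $x$ through $z_i$ to $\partial K$ shows that $h_x(z_i)\ge\operatorname{dist}(z_i,\partial K)/\operatorname{diam}K$. Therefore
$$\mu(p^0)\ge\frac{\beta(z)}{n\operatorname{diam}K}. \tag{5}$$

**Proof of (a).** Let $(e_i)$ realize $z$. Let $P_x$, $x\in X$, be the spectral projections, and let $f_k$ be orthonormal eigenvectors for the $\lambda_k$. Put $q_i(x)=\langle P_xe_i,e_i\rangle$. For any lifts $y_k$ of $\lambda_k$, the vector
$$p_i=q_i+\sum_k|\langle e_i,f_k\rangle|^2y_k$$
is a lift of $z_i$. Hence $\sum_ih_x(z_i)\ge\operatorname{tr}P_x=\infty$, which is (R). Moreover,
$$\phi_p(g)=\sum_i\big(\langle g,q_i\rangle-g(x_i)\big)+\sum_k\langle g,y_k\rangle .$$
The first series converges absolutely and does not depend on the $y_k$. When $g$ is the indicator of a component $\Gamma$, its sum is an integer, by Kadison's theorem for $P_\Gamma$. So on $\mathcal G$ it equals $\langle g,N\rangle$ for some $N\in\mathbb Z^X$.

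Given $g$, choose $y_k$ with $\langle g,y_k\rangle=\hat g(\lambda_k)$. Then $\sigma(g)\ge\phi_p(g)$ gives (M$_0$). Applying (M$_0$) to $\pm g$ for affine $g$ gives (T).

For the rest of the proof, fix lifts $y_k$ of $\lambda_k$ and put $y=\sum_ky_k$.

**Proof of (b).** Let $\gamma=C_n+10b$, and require $c\ge n\gamma\operatorname{diam}K$. By (5) there are numbers $0\le t_i\le\min_xp_i^0(x)$ with $\sum t_i=\gamma$. Put
$$\mathcal P'=\{p\in\mathcal P:\ p_i(x)\ge t_i\text{ for all }i,x\}.$$
This compact convex set contains $p^0$.

Hoffman's theorem [H] says that the distance from a point to a nonempty polyhedron is at most a constant times the largest violation of its defining constraints. The constant depends only on the coefficient matrix. Hence there is $H_X$, depending only on $X$, such that every lift of $z_i$ is within $H_Xt_i$ of a lift whose coordinates are all at least $t_i$. It follows that
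$$\max_{p\in\mathcal P'}\phi_p(g)\ge\sigma(g)-\gamma H_X\delta(g).$$

The function $\sigma-\phi_{p^0}$ on $\mathcal G$ is bounded by a multiple of $\|g\|$, and is unchanged by adding affine elements of $\mathcal G$. On the quotient of $\mathcal G$ by those elements, $\delta$ is a norm. So $\sigma-\phi_{p^0}\le D\delta$ for some finite $D$, which may depend on $z$.

Choose $\varepsilon\in(0,1)$ with $\varepsilon D\le1$, and put $\mathcal P''=(1-\varepsilon)\mathcal P'+\varepsilon p^0\subset\mathcal P'$. Require also $c\ge\gamma H_X+1$. Then (M$_c$) and $\hat g(\lambda_k)\ge\langle g,y_k\rangle$ give
$$\max_{p\in\mathcal P''}\phi_p(g)\ge\sigma(g)-c\,\delta(g)\ge\langle g,N+y\rangle\qquad(g\in\mathcal G).$$
By the separation theorem in $\mathcal G^*$, some $p\in\mathcal P''$ satisfies $\phi_p(g)=\langle g,N+y\rangle$ for all $g\in\mathcal G$.

This $p$ has $\mu(p)\ge\gamma$ and $\varepsilon h(z_i)/n\le p_i\le h(z_i)$. In particular $G(p)=G$. Taking $g=1_\Gamma$ gives $\kappa(p(\Gamma))\equiv y(\Gamma)$ for each component $\Gamma$.

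Apply Proposition 7 with $B=\bigoplus_ky_k^{(1)}$. It shows that $p$ is a diagonal of $B\oplus P$ for some PVM $P$. By (R), $\sum_ip_i(x)=\infty$, so every $P_x$ has infinite rank. The tuple $\sum_x x\,(B_x\oplus P_x)$ is therefore unitarily equivalent to $T$, and it has diagonal $z$.

Now suppose $\beta(z)=\infty$. Then $\sum_i\min_xh_x(z_i)=\infty$ by (5), so (R) holds. Since $\sum\eta_i<\infty$, the graph $G$ must be connected. Thus $\mathcal G$ consists of the constants, and (M$_c$) holds for any $N$ with coordinate sum $-b$.

**Proof of (c).** By (a) and (b), it suffices to deduce (M$_c$) from (T) when $\beta(z)$ is finite and large.

The map $N\mapsto\sum N(x)x$ sends the integer vectors of sum zero onto $\Lambda_X$. Since $\Lambda_X$ is discrete, it has rank $\ell$. The kernel $W\cap\mathbb Z^X$ therefore has rank $n-1-\ell=\dim W$. So every point of $W$ lies within a fixed distance $R_X$ of $W\cap\mathbb Z^X$.

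By (T), the functional $\phi_{p^0}(g)-\langle g,N+y\rangle$ vanishes on the affine elements of $\mathcal G$. Hence it equals $\langle g,w\rangle$ on $\mathcal G$ for some $w\in W$. Changing $N$ by an element of $W\cap\mathbb Z^X$, we may assume $\|w\|\le R_X$.

For every $w'\in W$ with $\|w'\|\le1$, the vector $p_i^0+(\min_xp_i^0(x))w'$ is a lift of $z_i$. Thus $\sigma\ge\phi_{p^0}+\mu(p^0)\delta$. Also $\hat g(\lambda_k)\le\langle g,y_k\rangle+2\delta(g)$. Combining these estimates,
$$\Psi(g)\ge\langle g,N\rangle+\big(\mu(p^0)-R_X-2b\big)\delta(g).$$
By (5), any $c'\ge\max\{c,\ n(c+R_X+2b)\operatorname{diam}K\}$ suffices. ∎

## 7. The hypotheses are needed

**The threshold is at least $n-2$.** Let $n\ge3$ and $0<\varepsilon<1/2$. Let $d$ consist of the points $\varepsilon v_1+(1-\varepsilon)v_k$ for $k=2,\dots,n$, together with $n(n-2)$ copies of
$$\frac1{n(n-2)}\big(n-2-(n-1)\varepsilon,\ n-2+\varepsilon,\ \dots,\ n-2+\varepsilon\big).$$
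Then $\sum d_i=(n-2,n-1,\dots,n-1)$, so all of Kadison's conditions hold. Also $\mu(d)=n-2-(n-1)\varepsilon$.

Suppose $d$ were a diagonal of a PVM, and let $e_2,\dots,e_n$ be the basis vectors for the first $n-1$ entries. Since $e_k\in\operatorname{ran}(P_1+P_k)$, the vectors $P_1e_k$ are pairwise orthogonal. They are nonzero, so $\operatorname{rank}P_1\ge n-1$. This contradicts $\operatorname{tr}P_1=n-2$.

The example persists after appending infinitely many copies of every vertex, because a basis vector whose value is a vertex is a joint eigenvector. So the bound also holds when all multiplicities are infinite.

**Discreteness is necessary for a converse to Arveson's theorem.** Let $X$ be the vertex set of $K$, let $b=0$, and suppose $\Lambda_X$ is not discrete. Let $\bar x$ be the average of the points of $X$, and let $q$ be a multiple of $n$.

For small $\xi\in\Lambda_X$, let $z$ consist of $q$ copies of $\bar x+\xi/q$ and infinitely many copies of each vertex. Then (R) holds, $G$ has no edges, and $\sum(z_i-x_i)\in\Lambda_X$, so (T) holds. For all sufficiently small $\xi$ we have $\beta(z)\ge\frac q2\operatorname{dist}(\bar x,\partial K)$, which is as large as we wish.

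If $z$ is a diagonal of $T$, then the first $q$ basis vectors span a reducing subspace. Taking the trace there shows that $q\bar x+\xi$ is a sum of $q$ points of $X$. For fixed $q$ this allows only finitely many $\xi$, whereas $\Lambda_X$ has infinitely many elements in every neighbourhood of $0$. Hence no finite threshold makes (R) and (T) sufficient.
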